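\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Om}{\vec\Omega}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\begin{document}
\title{Threshold and Loss Exponent of Avalanches in a Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Collisional avalanches are analyzed with the full s-wave kinematics and the
spatial transport of the fast atoms. We prove that every convex cloud has exactly
one critical density, above which the loss grows as a power of the released
energy. In a spherical harmonic trap the critical opacity lies between 1.08 and
1.25, well above the accepted value $\ln2$. It is not universal and diverges
logarithmically in flat traps. For the loss exponent we obtain a bound that holds
at all densities and becomes exact for opaque condensates.
\end{abstract}
\maketitle

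A condensate larger than the mean free path of its atoms gives access to
collisional hydrodynamics. It also intercepts the fast products of its own decay,
and every intercepted atom sets another one in motion \cite{GUE99,BEI00}. Schuster
{\em et al.} \cite{SCH01} attributed an eightfold loss enhancement in $^{87}$Rb to
such avalanches. Their model halves the energy at each step and gives all atoms
the collision probability $1-e^{-\cO}$. Here $\cO=\langle nl\rangle\sigma$ is the
opacity, $\langle nl\rangle$ the column density averaged over atoms and
directions, and $\sigma=8\pi a^2$. The result is a critical opacity
$\ln2=0.693$ for any cloud. Above it, an atom with energy $E$ causes a loss
proportional to $x^{1+\log_2(1-e^{-\cO})}$, where $x=E/E_{trap}$. A later sodium
experiment reached $\cO>3$ and found no enhancement below $0.8$ \cite{STA07}. The
most detailed calculations known to us are Monte Carlo simulations \cite{LAN13} of
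particular experiments near Efimov resonances, such as Ref.~\cite{ZAC09}. To our
knowledge, the threshold has not been derived from the collision dynamics.

In this letter we carry out this derivation. When the density of a convex cloud is
scaled at fixed shape, exactly one critical value is passed. The mean number of
atoms lost per fast atom obeys
\begin{equation}
\cN(x)\asymp
\begin{cases}1&\text{below threshold},\\ \ln x&\text{at threshold},\\
x^{\nu}&\text{above threshold},\end{cases}
\label{eq:law}
\end{equation}
where $\asymp$ means that the ratio stays between positive constants as
$x\to\infty$. Above threshold, the exponent $\nu\in(0,1)$ increases strictly with
density. For a spherical Thomas-Fermi condensate the critical opacity satisfies
\begin{equation}
1.08<\cO_c\le1.25 ,
\label{eq:main}
\end{equation}
so that the critical atom number is more than twice that given by $\ln2$. For other
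shapes $\cO_c$ can be arbitrarily large or small. Finally, with $\kappa=\sigma n$
and $\nu=0$ up to threshold,
\begin{equation}
\frac{6(1-\nu)}{(1+\nu)^2(3+2\nu)}\le\Lambda\equiv
\inf_f\frac{\int|\nabla f|^2\kappa^{-1}d^3r}{\int\kappa f^2\,d^3r},
\label{eq:bound}
\end{equation}
where $f$ has compact support inside the cloud. For dense Thomas-Fermi
condensates, the ratio of the two sides tends to one.

The kinematics is that of collision cascades in solids \cite{SIG69}, and weighting
atoms by a power of their energy is a standard device for fragmentation processes
\cite{BER06}. The eigenvalue formulation and the use of comparison functions come
from neutron transport \cite{DAV57,LOD08,HOR18}, where geometric inequalities are
known for isotropic scattering \cite{DRE61}.

We keep the physical assumptions of the s-wave avalanche in Ref.~\cite{SCH01}. The
cloud is at rest and is not depleted by a single avalanche, fast atoms move on
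straight lines, and $\sigma$ is independent of energy. We take $\kappa$ positive in
a bounded convex region $V$, continuous up to its boundary, and zero outside.
Energies are measured in units of $E_{trap}$. A collision divides the energy of a
projectile with direction $\Om$ into fractions $U$ and $1-U$, with $U$ uniform on
$(0,1)$. The atom with fraction $U$ leaves with $\Om\cdot\Om'=\sqrt U$ and a random
azimuth. An atom that escapes with energy above 1 counts as one lost atom. An atom
produced with energy $x_i\le1$ is trapped and evaporates $x_i$ atoms. Given that it
is trapped, $x_i$ is uniform on $(0,1)$. Since each collision adds one atom,
\begin{equation}
(1+Z)/2\le\cN\le1+Z ,
\label{eq:count}
\end{equation}
with $Z$ the mean number of collisions. A collision multiplies the sum of the
squared energies by $2/3$ on average. Hence generation $j$ contains on average at
most $x^2(2/3)^j$ untrapped atoms, and $Z$ is finite.

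The key step is to give an atom the weight $x^su(\vec r,\Om)$, with $0\le s\le1$.
A collision and a free flight then act on $u$ as
\begin{align}
K_su&=\int k_s\,u(\vec r,\Om')\,d\Omega',\quad
k_s=\frac2\pi(\Om\cdot\Om')_+^{1+2s},\\
Tu&=\int_0^\infty\kappa(\vec r+\ell\Om)\,e^{-\tau(\ell)}\,
u(\vec r+\ell\Om,\Om)\,d\ell ,
\end{align}
where $(\cdot)_+$ is the positive part and $\tau(\ell)$ the optical depth
traversed. The collision probability is $p=T1$. On spherical harmonics of order
$l$, $K_s$ has the eigenvalue $c_l=4\int_0^1\mu^{1+2s}P_l(\mu)\,d\mu$, so that
$c_0=2/(1+s)$ and $c_1=4/(3+2s)$.

Let $\rho_s$ be the spectral radius of $A=K_sT$ on continuous functions on
$\bar V\times S^2$. One application of $A$ makes a bounded set of functions
uniformly Lipschitz in $\Om$. A second one, being a weakly singular integral over
$V$, makes it equicontinuous in $\vec r$. Thus $A^2$ is compact, and $\rho_s$
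depends continuously on $s$ and on the density scale. If $g\ge0$ and $Ag$ vanishes
at an interior point $(\vec r,\Om)$, then $g$ vanishes along all rays from $\vec r$
into the closed forward hemisphere. Two such steps reach all directions, a third
all positions, and two more all directions at these positions. Therefore $A^5g>0$
in $V$ unless $g=0$. Taking $g$ with compact support gives $A^5g\ge{\rm
const}\cdot g$, so $\rho_s>0$. By the Krein-Rutman theorem \cite{KRE48}, a positive
operator with a compact power and a positive spectral radius has this radius as an
eigenvalue, with a nonnegative eigenfunction. We thus have functions $g$ and
$h=Tg$, both positive in $V$, with $K_sh=\rho_sg$. Writing
$\partial=\Om\cdot\nabla$,
\begin{equation}
\partial h+\kappa\,(K_sh/\rho_s-h)=0 ,
\label{eq:eigen}
\end{equation}
and $h=0$ where a ray exits the cloud.

Both $T$ and $K_s$ are symmetric in the bilinear form
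$(u,v)=\int\kappa\,u(\vec r,-\Om)\,v(\vec r,\Om)\,d^3r\,d\Omega$. For $s<s'$, with
$g',h'$ belonging to $s'$, this gives
\[
(\rho_s-\rho_{s'})(g',h)=(h',[K_s-K_{s'}]h)>0 .
\]
Moreover, $\rho_1\le\max p<1$. The threshold is the condition $\rho_0=1$. Above it,
we define $\nu$ as the unique root of $\rho_\nu=1$.

The same form provides a comparison principle. Put $M=K_s-1$ and
$\cL=\partial+\kappa M$. We call a bounded function $u$ a supersolution if
$\cL u\le0$ and $u\ge0$ at the exit points. Integration along rays then gives
$u\ge TK_su$, while $(g,TK_su)=\rho_s(g,u)$. Hence a positive supersolution implies
$\rho_s\le1$. A supersolution of any sign with $\cL u<0$ throughout $V$ implies
$\rho_s\ne1$. For a subsolution, defined by the reversed inequalities, we have
$u_+\le TK_su_+$. Thus $\rho_s\ge1$ if a subsolution is positive on an open set.

To obtain Eq.~(\ref{eq:law}), note first that $Z\le\sum_jT(K_0T)^j1$, which is
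finite and independent of $x$ when $\rho_0<1$. Otherwise set $s=\nu$. Because
$TK_\nu h=h$, the total weight $\sum x_i^\nu h_i$ is conserved on average. Fix a
level $1\le z<x$ and stop each atom when it is first produced with energy $\le z$.
The number of atoms not yet stopped decays geometrically with the generation, so
\begin{equation}
\Big\langle\sum_{\rm stopped}x_i^\nu\,h(\vec r_i,\Om_i)\Big\rangle
=x^\nu h(\vec r,\Om),
\label{eq:conserved}
\end{equation}
where $(\vec r,\Om)$ is the interior starting point. On average, at least
$(x/z)^\nu h/\max h$ atoms are therefore stopped. For $\nu>0$, the choice $z=1$
gives the lower bound in Eq.~(\ref{eq:law}). For $\nu=0$, we use that half of the
stopped atoms have energies in $(z/2,z]$ on average. Summing over $z=1,2,4,\ldots$
gives $2Z\ge(h/2\max h)\log_2x$.

For the upper bound, consider a collision with incident energy in $(z,8z/7]$. It
contributes on average at least $z^\nu\tilde g$ to Eq.~(\ref{eq:conserved}), where
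$\tilde g$ is the integral $K_\nu h$ restricted to $(\Om\cdot\Om')^2\le7/8$. Let
$\Gamma$ be the compact set on which $K_0p\ge1/2$. The excluded cone contributes
at most $1/4$ to $K_0p$, and $h>0$ wherever $p>0$. Hence the continuous function
$\tilde g$ has a positive minimum on $\Gamma$. The mean number $Z_\Gamma$ of
collisions in $\Gamma$ is thus at most a constant times $\sum(x/z)^\nu$, summed over
$z=(8/7)^j<x$. A collision outside $\Gamma$ is directly followed by fewer than
$1/2$ collisions on average, so $Z\le1+2Z_\Gamma+Z/2$. Together with
Eq.~(\ref{eq:count}), this proves Eq.~(\ref{eq:law}).

Next we derive Eq.~(\ref{eq:bound}) by testing the equation for $\ln h$, following
an idea of Donsker and Varadhan \cite{DON75}. Let $\rho_s\le1$, so that
$\cL h\le0$. Put $w=\ln h$ and $\vec J=\overline{\Om w}$, where the bar is the
average over directions and a prime will denote evaluation at $\Om'$. By symmetry
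of $k_s$,
\begin{align*}
\overline{K_sh/h}&=\overline{\textstyle\int k_s\cosh(w'-w)\,d\Omega'}\\
&\ge c_0+\overline{w\,(c_0-K_s)w}\ \ge\ c_0+3(c_0-c_1)|\vec J|^2 .
\end{align*}
We multiply $\cL h/h\le0$ by $f(\vec r)^2$, integrate by parts, and minimize over
$\vec J$:
\begin{align*}
0&\ge\int\!\Big\{\kappa f^2\big[c_0-1+3(c_0-c_1)|\vec J|^2\big]
-2f\,\nabla f\cdot\vec J\Big\}d^3r\\
&\ge\int\!\Big\{(c_0-1)\kappa f^2-\frac{|\nabla f|^2}{3(c_0-c_1)\kappa}\Big\}d^3r .
\end{align*}
Thus $3(c_0-1)(c_0-c_1)\le\Lambda$, which for $s=\nu$ is Eq.~(\ref{eq:bound}). In
particular, every cloud with $\Lambda<2$ is supercritical.

Uniqueness of the threshold needs an argument, because a higher density also
shields the core from atoms flying inward. We adapt a functional that Liu and Lou
used for elliptic operators with incompressible drift \cite{LIU17}. Let $\rho_s=1$,
and put $\psi(\vec r,\Om)=h(\vec r,-\Om)$ and $m=h\psi$. Equation~(\ref{eq:eigen})
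gives $\partial m=\kappa(hK_s\psi-\psi K_sh)$. For $u>0$ and $w=\ln(u/h)$,
integration by parts along the chords of $V$ yields
\begin{align}
\Phi[u]&\equiv\int m\,\frac{\cL u}{u}\,d^3r\,d\Omega\nonumber\\
&=\int\kappa k_s\,\psi h'\big[e^{w'-w}-1-(w'-w)\big]\ge0 ,
\label{eq:phi}
\end{align}
where the last integral runs over $\vec r$, $\Om$ and $\Om'$. We need this for
$u=\sqrt m$ and for $u$ bounded above and away from zero. In both cases $mw$
vanishes at the ends of each chord. The logarithms are integrable, because
$\kappa K_sh=\kappa h-\partial h$ and $|\ln h|$ has a bounded primitive in $h$, and
likewise for $\psi$. Since $\int\partial m=0$, we have
$\Phi[\sqrt m]=\int\kappa\sqrt m\,M\sqrt m$. This number is strictly positive.
Otherwise the odd function $\ln(\psi/h)$ would be independent of $\Om$ and hence
zero, whereas $h>0=\psi$ at the entrance of a chord.

Now suppose that the cloud $\lambda\kappa$, with $\lambda>1$, had $\rho_s\le1$. Let
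$u$ be its eigenfunction $h$ plus a constant $\delta>0$. Then
$\partial u+\lambda\kappa Mu\le\lambda\kappa\delta$. We multiply by $m/u$,
integrate, and use $mu'/u+m'u/u'\ge2\sqrt{mm'}$:
\[
\Phi[u]+(\lambda-1)\,\Phi[\sqrt m]\le\lambda\int\kappa m\,\delta/u .
\]
The right side vanishes as $\delta\to0$ by dominated convergence, which contradicts
Eq.~(\ref{eq:phi}) and $\Phi[\sqrt m]>0$. Hence $\rho_s$ can pass through 1 only
once as the density is raised, and $\nu$ increases strictly. A crossing does occur
for $s=0$: at low density $\rho_0\le2\max p<1$, and at high density
$\Lambda\propto\lambda^{-2}$ falls below 2.

To locate the threshold in a spherical trap, we set $s=0$ and take the
Thomas-Fermi radius as the unit of length. Then $\kappa=\kappa_0q$ with $q=1-r^2$,
and $\cO=5\kappa_0/12$ \cite{SCH01}. We introduce
\[
y=\Om\cdot\vec r,\quad Y=y^2,\quad C=q+Y,\quad B=1-C ,
\]
so that $q,Y,B\ge0$, $\partial q=-2y$, $\partial y=1$ and $\partial C=0$. The
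angular integrals needed are $K_01=2$ and
\begin{align}
K_0y^{2j+1}&=4r^{2j}y/(2j+3),\quad K_0Y=(Y+r^2)/2,\nonumber\\
K_0Y^2&=(-Y^2+6r^2Y+3r^4)/12,\nonumber\\
K_0Y^3&=(Y^3-5r^2Y^2+15r^4Y+5r^6)/32 .
\label{eq:rules}
\end{align}
Given quadratic polynomials $F(C)$ and $\gamma(q,Y)$, define polynomials $P$ and
$S$ by integrating at fixed $C$:
\begin{equation}
P=\int_0^yq\gamma\,dy,\qquad S=-\frac12\int_0^q q\,\frac{MP}{y}\,dq .
\label{eq:PS}
\end{equation}
Then $\partial P=q\gamma$, $\partial S=qMP$, and $S$ is divisible by $q^2$. For the
trial function $u=F/\kappa_0-P+\kappa_0S$, all terms of $\cL u$ that are odd in $y$
cancel:
\begin{equation}
\cL u=q\,\big[MF-\gamma+\kappa_0^2q^2R\big],\qquad R=MS/q^2 .
\label{eq:residual}
\end{equation}
At the exit, where $q=0$ and $0\le y\le1$, we have
$\kappa_0u=F(y^2)-\kappa_0b(y)$ with $b=P|_{q=0}$. Table~\ref{tab:trial} lists the
polynomials used below.

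\begin{table*}[t]
\caption{Coefficients of the trial polynomials $\gamma$ and of the resulting
$S/q^2$ and $R$, from Eqs.~(\ref{eq:rules})--(\ref{eq:residual}). All entries are
rational numbers, rounded to five decimals where necessary. The supersolution is
linear in $t^2$ between the first two groups.}
\label{tab:trial}
\begin{tabular}{c|rrr|rrr|rrr}
&\multicolumn{3}{c|}{supersolution, $t=0$}&\multicolumn{3}{c|}{supersolution, $t=1$}
&\multicolumn{3}{c}{subsolution}\\
&$\gamma$&$S/q^2$&$R$&$\gamma$&$S/q^2$&$R$&$\gamma$&$S/q^2$&$R$\\ \hline
$1$   &$5$  &$-1.26984$&$-0.58219$&$5$  &$-1.12254$&$-0.48668$&$4$    &$-0.78730$&$-0.32376$\\
$q$   &$8$  &$-0.15873$&$0.15689$ &$8$  &$-0.01143$&$0.18336$ &$7$    &$0.10159$ &$0.14152$\\
$q^2$ &$3$  &$0.97619$ &$-0.05610$&$0.1$&$1.11429$ &$-0.15967$&$-5/2$ &$0.88968$ &$-0.17108$\\
$q^3$ &$0$  &$-0.04635$&$-0.01733$&$0$  &$-0.46294$&$-0.01963$&$0$    &$-0.57722$&$-0.01993$\\
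$Y$   &$4$  &$0.83333$ &$0.09628$ &$4$  &$0.83333$ &$-0.05908$&$-3$   &$0.66667$ &$-0.15104$\\
$qY$  &$-18$&$2.8$     &$-2.13542$&$-18$&$2.8$     &$-2.37708$&$-8$   &$1.94444$ &$-1.75347$\\
$q^2Y$&$0$  &$-0.30952$&$0.37723$ &$0$  &$-1.58690$&$1.41295$ &$0$    &$-1.79167$&$1.49479$\\
$Y^2$ &$-13$&$1.2$     &$-1.27098$&$-13$&$1.2$     &$-1.21920$&$-13/3$&$0.83333$ &$-0.82465$\\
$qY^2$&$0$  &$-0.61905$&$0.64162$ &$0$  &$-1.72381$&$1.78666$ &$0$    &$-1.66667$&$1.72743$\\
$Y^3$ &$0$  &$-0.18571$&$0.17991$ &$0$  &$-0.51714$&$0.50098$ &$0$    &$-0.5$    &$0.48438$
\end{tabular}
\end{table*}

For the lower bound, let $\kappa_0=2.592\,t$ with $0<t\le1$. We choose
$F=4C+12C^2$, for which
\[
MF=5+8q+3q^2+4Y-18qY-13Y^2 ,
\]
and $\gamma=MF-2.9\,t^2q^2$. Then $\cL u=\kappa_0^2q^3(R+2.9/2.592^2)$, where the
constant is below $0.432$. In both tabulated polynomials $R$, the terms divisible
by $qY$ have a nonpositive sum, since $q+Y\le1$. The terms containing only $Y$ sum
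to at most $0.003$ for $t=0$ and to at most zero for $t=1$. The remaining terms are
below $-0.48$ and $-0.434$, respectively, as is seen by dropping $q^3$ and
maximizing the quadratic on $[0,1]$. Hence $R<-0.434$ for all $t$, and $\cL u<0$.

At the exit we have
\begin{align*}
b&=b_1+\tfrac{232}{175}(1-t^2)\,y^7,\\
b_1&=\tfrac{10}{3}y^3+\tfrac{24}{5}y^5-\tfrac{362}{175}y^7\ge6y^7 ,
\end{align*}
and therefore $tb\le b_1$. It follows that
\[
\kappa_0u/y^2\ge4-8.64y+12y^2-12.4416y^3+5.3617y^5 .
\]
Divide this polynomial by $d^2$, with $d=y-0.9$. The quotient has positive
coefficients in $y$ and a constant term above $5.2$, and the remainder exceeds
$0.04-0.32|d|$. Since $5.2d^2-0.32|d|+0.04>0$, $u$ is a strict supersolution. No
value $\kappa_0\le2.592$ can therefore be critical.

For the upper bound, let $\kappa_0=3$ and $F=-2+10C+4C^2$. With the last group of
Table~\ref{tab:trial}, $MF-\gamma=3.5q^2+2qY$ and $\cL u/q^2=3.5q+2Y+9qR$. We make
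this expression homogeneous of degree four by inserting powers of $q+Y+B=1$.
Rounding the coefficients down gives
\begin{align*}
\cL u/q^2\ge{}&B^3(0.58q+2Y)+B^2(3q^2+6.3qY+6Y^2)\\
&+B(2.76q^3-6.44q^2Y+3.6qY^2+6Y^3)\\
&+0.14q^4+qY(q^2-1.35qY+2Y^2)+2Y^4 .
\end{align*}
Each bracket is nonnegative. For the cubic one this follows from the inequality of
the arithmetic and geometric means, $2.76q^3+6Y^3\ge6.7q^2Y$. At the exit,
$3b=8y^3+10y^5-6y^7$ and
\begin{align*}
-3u=(1-y)\big[&(6y^2+6y+2)(y^2-\tfrac12)^2\\
&+(6y+2.1)(y-0.8)^2+0.02y+0.156\big],
\end{align*}
which is nonnegative. Finally, $u=4+3S>2.8$ at the center. Thus $u$ is a
subsolution with a positive part, and $\rho_0\ge1$. The critical value obeys
$2.592<\kappa_0\le3$, which is Eq.~(\ref{eq:main}). In a given trap
$\cO\propto N^{3/5}$, so the critical atom number exceeds the one obtained from
$\ln2$ by a factor between 2.0 and 2.7.

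In an anisotropic trap, the threshold is governed by the thinnest direction. Let
$W$ be the smallest Thomas-Fermi radius, along the $z$ axis, and let
$\tau_0=4\kappa_0W/3$ be the optical thickness through the center in this
direction. Then $p\le1-e^{-\tau_0/|\Omega_z|}$ everywhere. The Schwarz inequality
and $\int_0^\infty(1-e^{-\tau_0/\mu})^2d\mu=2\tau_0\ln2$ give
\begin{equation}
\rho_0\le\max K_0p\le4\sqrt{(2\ln2)\,\tau_0/3}\,.
\label{eq:thin}
\end{equation}
On the other hand, the trial function $f=(\kappa/\kappa_0)^2$, a limit of admissible
ones, gives $\Lambda\le32.175/(\kappa_0W)^2$. In every harmonic trap the critical
thickness therefore satisfies $0.135<\tau_0<5.35$. For a flat trap with
$\varepsilon=\omega_\parallel/\omega_\perp>1$, the column density integral of
Ref.~\cite{SCH01} evaluates to
\begin{equation}
\cO=\frac{5\tau_0}{16}\,
\frac{\varepsilon\,{\rm arcosh}\,\varepsilon}{\sqrt{\varepsilon^2-1}}\,.
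\end{equation}
Consequently $\cO_c\asymp\ln\varepsilon$. At fixed $\tau_0<0.135$,
Eq.~(\ref{eq:thin}) bounds the loss per fast atom uniformly in $x$ and
$\varepsilon$, while the opacity grows without limit. Conversely, surround a core
with $\Lambda<2$ by a spherical halo of density $n_h$ and radius $r_h$. If
$n_hr_h\to0$ and $n_hr_h^3\to\infty$, the opacity tends to zero, but the cloud stays
supercritical. No criterion based on $\cO$ alone can thus hold for all shapes.

It remains to show that Eq.~(\ref{eq:bound}) is sharp. The usual diffusion
expansion \cite{LAR74} fails at the surface, where the density vanishes, so we join
two supersolutions. Let $\kappa=\kappa_0q$ with $q=1-\vec r\cdot H\vec r$, where $H$
is a fixed positive definite matrix, and let $y=\Om\cdot H\vec r$. Then
$\Lambda=\Lambda_1/\kappa_0^2$. Fix $0<\Lambda'<\Lambda_1$ and choose $s$ such that
$3\beta(c_0-1)=\Lambda'/\kappa_0^2$, with $\beta=1-c_1$. As $\kappa_0\to\infty$, we
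have $s\to1$, $\beta\to1/5$ and $c_2\to1/2$. Near the surface we use
$u_1=q^2+({\rm const}-4y/\beta)/\kappa_0$, with a constant that makes $u_1$
positive. It obeys
\[
\cL u_1=\frac{\Lambda'q^3-12\,\Om\cdot H\Om}{3\beta\kappa_0}+O(\kappa_0^{-2}),
\]
which is negative in a layer $q\le\eta_1$ of fixed width.

In the region $q>\eta$, with $0<\eta<\eta_1/2$, we solve
\[
-\nabla\cdot(q^{-1}\nabla G)-\Lambda'qG=q,\qquad G|_{q=\eta}=0 .
\]
Because $\Lambda'<\Lambda_1$, the solution is smooth and nonnegative, and
$\int qG^2\le(\Lambda_1-\Lambda')^{-2}\int q$. By interior elliptic estimates,
$f=G+1/(2\Lambda')$ has an upper bound $f_1$ on the surface $q=\eta_1$ that is
independent of $\eta$. With $\vec v=\nabla f/(\beta q)$, the function
\[
u_2=f+\frac{\Om\cdot\vec v}{\kappa_0}
+\frac{(\Omega_i\Omega_j-\delta_{ij}/3)\,\nabla_iv_j}{\kappa_0^2\,q\,(1-c_2)}
\]
satisfies $\cL u_2=-q/(6\beta\kappa_0)+O(\kappa_0^{-2})$. Choose $\alpha$ with
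$\alpha\eta_1^2>f_1$, and then $\eta$ with $\alpha\eta^2<1/(2\Lambda')$. For large
$\kappa_0$, we have $\alpha u_1<u_2$ at $q=\eta$ and $\alpha u_1>u_2$ at
$q=\eta_1$. Let $u$ equal $\alpha u_1$ for $q\le\eta$, $u_2$ for $q\ge\eta_1$, and
the smaller of the two in between. This function is continuous and positive. It is
a supersolution, since $K_s$ is positive and acts at fixed $\vec r$. Hence
$\nu\le s$. Letting $\Lambda'\to\Lambda_1$ and using Eq.~(\ref{eq:bound}), we find
\begin{equation}
1-\nu\sim\tfrac{10}{3}\Lambda\propto\cO^{-2}\qquad(\cO\to\infty).
\label{eq:opaque}
\end{equation}
The exponent thus approaches one algebraically, whereas the model of
Ref.~\cite{SCH01} gives $1-\nu\sim e^{-\cO}/\ln2$. Opaque condensates release the
energy of an avalanche much more readily than that model implies.

These results are exact for the kinetic model stated above, which leaves out
higher partial waves and collisions of the recombination molecule. The onset
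measured in Ref.~\cite{STA07} lies above $\ln2$, as does Eq.~(\ref{eq:main}).
However, that experiment and the one of Ref.~\cite{SCH01} used elongated traps, for
which we have only the wide bounds on $\tau_0$. The $^{87}$Rb condensate had
$\tau_0\approx3$, inside this window, and its decay involves a d-wave resonance. We
therefore make no quantitative claim about its eightfold enhancement.

We conclude that avalanches have a unique threshold, whose value depends on the
shape of the cloud. In a spherical trap it is at least 55\% higher in opacity than
previously estimated, and a flat condensate can be opaque in two directions while
remaining subcritical. The exponent $\nu$ can be measured without knowing the
primary decay rate: at fixed density, the avalanche loss scales as
$E_{trap}^{-\nu}$ as long as the trap depth lies well between the chemical potential
and the energy of the fast atoms.

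\end{document}
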